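\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\def\Z{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Optimality of Welschinger's bounds\\ for algebraic curves in trigonal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}

Welschinger's invariant bounds from below the number of real rational curves through a generic real configuration of points. We prove that this bound is attained, for the standard complex structure and for every number of real points, in two infinite families: curves of bidegree $(a,b)$ with $a \leq 3$ on the hyperboloid, and plane curves of any degree $D$ with a real point of multiplicity at least $D-3$. In particular, it is attained for plane quartics whatever the number of real points. The optimal configurations lie near a conic, at distances prescribed by a logarithm. An orthogonality relation for rational interpolants of this logarithm excludes every curve of negative sign.

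\section*{Introduction}

Let $X$ be a real del Pezzo surface with connected real locus, let $d$ be a real divisor class and let $n = c_1(X)d-1$. Let $\underline{x}$ be a generic configuration of $r$ real points and $s$ pairs of conjugate points, with $r+2s=n$. Finitely many irreducible rational curves of class $d$ contain $\underline{x}$, and they are nodal. We write $R_d(\underline{x})$ for the number of real ones. The mass $m(C)$ of such a real curve is its number of solitary nodes, that is, of real nodes with conjugate branches. Welschinger \cite{WInv} proved that
$$\chi^d_r = \sum_C (-1)^{m(C)}$$
does not depend on $\underline{x}$. Hence $R_d(\underline{x}) \geq |\chi^d_r|$, and one would like to know whether $|\chi^d_r|$ is the true minimum.

Welschinger proved that it is, for $r \leq 1$ and suitable almost-complex structures, in many manifolds whose real locus contains a sphere, a torus or a projective plane \cite{WSFT}. His proof stretches the neck along the real locus, and it applies to the standard structure of the plane and of the ellipsoid. He returned to the question for holomorphic discs in \cite{WOpen}, where the optimality statements for spheres and tori again concern a single boundary point. Related results are in \cite{BP, Bru}, and Koll\'ar \cite{Kol} gave configurations lying on no real rational cubic or quartic. Neck stretching along the real locus does not separate the real points from each other, so it says little when they are numerous.

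Our main result allows any number of real points and keeps the standard complex structure (see Theorem \ref{theomain}).

\begin{theo}
\label{theo0}
Let $X$ be the hyperboloid $\C P^1 \times \C P^1$ or the plane blown up at a real point, and let $F$ be the class of a fibre of a ruling. Assume that $d \cdot F \leq 3$. Then, for all $r,s$ with $r+2s=n$, there is a non-empty open set of real configurations on which $R_d(\underline{x}) = \chi^d_r$.
\end{theo}

For plane curves, this has the following consequence (see Theorem \ref{theomult}).

\begin{theo}
\label{theo0'}
Consider rational plane curves of degree $D$ with prescribed multiplicities $m_0, \dots, m_l$ at the points of a real configuration, where $\sum m_i = 3D-1$. Assume that the first point is real and that $m_0 \geq D-3$. Then the least number of real solutions, over generic configurations of a given real type, equals their signed count.
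\end{theo}

This covers plane quartics for every $r$, see Corollary \ref{corquartics}. No novelty is claimed for cubics, for quartics with $r=1$ \cite{WSFT, Kol}, or for quartics with $r=11$, where optimality has been attributed to unpublished work of Rey. The general problem is not solved here. In particular, the method does not reach plane curves of degree five or more through simple points, see Remark \ref{remlimit}.

The proof specializes the points to a conic, as in \cite{Vak, Bru, Kol}. The curves then split into the conic, some fibres and, when $d \cdot F=3$, one section. The only possible source of negative signs is a contact of even order between this section and the conic. The new step is to exclude these contacts by choosing the speeds at which the points approach the conic. The positivity that we use is classical in approximation theory. It underlies quadrature formulas with multiple nodes \cite{Tur} and the theory of multipoint Pad\'e approximants of Markov functions \cite{GL}.

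The first section constructs the configurations and describes the limits of the curves through them. The second one proves the theorems.

\section{Real rational curves near a conic}

\subsection{The configurations}
\label{subsecconf}

From now on, $X$ is one of the two surfaces of Theorem \ref{theo0} and $\pi : X \to \C P^1$ is the ruling with fibre class $F$. On the hyperboloid, with coordinates $(x,y)$ and $\pi = x$, let $\Gamma$ be the curve $x = y - 1/y$. On the plane blown up at $o$, let $\Gamma$ be a circle centred at $o$. In both cases $\Gamma$ is a smooth real rational curve with real points, and
$$[\Gamma] + F = c_1(X), \qquad \Gamma \cdot F = 2, \qquad \Gamma^2 = 4.$$
Moreover, {\it every real fibre meets $\Gamma$ in two distinct real points}. We denote by $\sigma$ the deck involution of $\pi|_\Gamma$. It has no real fixed point.

Let $d$ be a class with $a = d \cdot F \in \{2,3\}$, and set $\nu = \Gamma \cdot d$. Then
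\begin{equation}
\label{eqn}
n = c_1(X)d - 1 = \nu + a - 1.
\end{equation}

Identify $\Gamma$ with $\C \cup \{\infty\}$ by a real coordinate $t$. Let $q \in H^0(X,{\cal O}(\Gamma))$ be a real equation of $\Gamma$. Since $H^1(X,{\cal O})=0$, the same bundle has a real section $q_0$ whose restriction to $\Gamma$ has divisor $4 \cdot \infty$. The real rational function $h = q/q_0$ is a local equation of $\Gamma$ at every point of $\Gamma \setminus \{\infty\}$.

Choose a compact interval $I \subset \R$ of positive length. Choose also a set $T = \{t_1, \dots, t_n\} \subset \C \setminus I$ made of $r$ real points and $s$ conjugate pairs. Taking $I$ short and $T$ general, we can assume that
\begin{equation}
\label{eqsigma}
\sigma(I \cup T) \cap (I \cup T) = \emptyset.
\end{equation}
For $t \notin I$, set
$$g(t) = \int_I \frac{d\xi}{t-\xi}.$$

Fix a metric on $X$. For $\delta>0$, let $\Omega_\delta$ be the set of real configurations $(x_1, \dots, x_n)$, on which conjugation acts as it does on $T$, such that for some $0<\epsilon<\delta$ and all $j$,
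$$\operatorname{dist}(x_j,t_j) < \delta \qquad \text{and} \qquad |h(x_j)/\epsilon - g(t_j)| < \delta.$$
This set is open. It is non-empty because $h$ is a real local equation of $\Gamma$ near $T$ and $g(\overline{t}) = \overline{g(t)}$.

\subsection{Limits of real rational curves}
\label{subseclimits}

Let $\delta_k \to 0$ and $\underline{x}^k \in \Omega_{\delta_k}$, and let $\epsilon_k$ be the corresponding values of $\epsilon$. Let $u_k : \C P^1 \to X$ be the normalization of a real irreducible rational curve of class $d$ through $\underline{x}^k$. We assume that this curve is smooth at the points $x_j^k$, and we mark their preimages $z_j^k$. After extraction, these marked maps converge to a real stable map $u : \Sigma \to X$ of genus zero. Further subsequences will be extracted without mention.

The image of $u$ contains the $n$ points of $T$, and $n > \Gamma \cdot d$ by (\ref{eqn}). So this image contains $\Gamma$. Since $F$ is nef and $a \leq 3$, exactly one component of $\Sigma$ maps onto $\Gamma$, and it does so isomorphically. If $a=3$, one further component maps isomorphically onto a section $G$ of $\pi$. All other components map into fibres.

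The component which maps onto $\Gamma$ is unique, hence real, and we identify it with $\Gamma$. Let $w_i \in \Gamma$ be the nodes of $\Sigma$ which lie on it, and let $A_i$ be the tree of spheres attached at $w_i$. We choose real parameterizations such that $u_k$ converges to the inclusion of $\Gamma$, locally uniformly away from the $w_i$. The coordinate $t$ is then also a coordinate on the source of $u_k$.

Set $e_i = \Gamma \cdot u_*[A_i]$ and let $\rho_i$ be the number of marked points on $A_i$. No $u|_{A_i}$ is constant, since stability would then give two marked points with the same image. Let $T' \subset T$ be the set of marked points which stay on the component $\Gamma$. It is invariant under conjugation, contains no $w_i$, and has $n - \sum \rho_i$ elements.

We shall use the following fact several times.

\begin{lemma}
\label{lemmazero}
Let $p \neq w_i$ be a point of $u(A_i) \cap \Gamma$, and let $c_k \to 0$ in $\C$. Then $(q - c_k q_0) \circ u_k$ has a zero $z_k$ such that $z_k \to w_i$ and $u_k(z_k) \to p$.
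\end{lemma}

{\bf Proof:}

Take a small neighbourhood in $A_i$ of a connected component of $u^{-1}(p)$. Its boundary circles lie on non-constant components, none of which maps into $\Gamma$. A local equation of $\Gamma$ at $p$ therefore has positive winding number along each of them. The argument principle, applied to the corresponding domain in the source of $u_k$, gives a zero for large $k$. The neighbourhood being arbitrarily small, the result follows. $\square$\\

We next record how fast $u_k$ approaches $\Gamma$. An isomorphism $u_k^*{\cal O}(\Gamma) \cong {\cal O}(\nu)$ turns $q \circ u_k$ and $q_0 \circ u_k$ into polynomials $\widetilde{P}_k$ and $Q_k$ in $t$, of degree at most $\nu$. The order at $\infty$ of such a polynomial means $\nu$ minus its degree, and the zero polynomial has infinite order everywhere. We scale the isomorphisms so that $Q_k$ converges to some $Q \neq 0$. Set
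$$\lambda_k = \max(\epsilon_k, \|\widetilde{P}_k\|), \qquad P_k = \widetilde{P}_k/\lambda_k,$$
so that $h \circ u_k = \lambda_k P_k/Q_k$. We may assume that $P_k \to P$ and $\epsilon_k/\lambda_k \to \kappa$. By construction, $(P,\kappa) \neq (0,0)$.

\begin{prop}
\label{proporders}
1) The divisor of $Q$ is $4 \cdot \infty + \sum e_i w_i$. In particular, we can take $Q$ real.

2) For every $t_j \in T'$, we have $P(t_j) = \kappa\, g(t_j) Q(t_j)$.

3) For every $i$, we have $e_i \geq \rho_i$ and $\ord_{w_i} P \geq \rho_i$.

4) If $w_i \in I$ and $u(A_i)$ meets $\Gamma$ outside $T \cup \{w_i\}$, then $\ord_{w_i} P \geq \rho_i+1$.
\end{prop}

{\bf Proof:}

Away from the $w_i$, the section $q_0 \circ u_k$ converges to $q_0|_\Gamma$. Let $B$ be a small disc around $w_i$. For large $k$, the map $u_k|_B$ is homologous to $B + u_*[A_i]$ relative to the complement of $\{q_0=0\}$. So $q_0 \circ u_k$ has $e_i$ more zeros in $B$ than $q_0|_\Gamma$. This proves 1), the divisor being real because $u$ is.

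For every $j$ we have
\begin{equation}
\label{eqinterp}
P_k(z_j^k) = \frac{h(x_j^k)}{\lambda_k}\, Q_k(z_j^k), \qquad \frac{h(x_j^k)}{\lambda_k} \longrightarrow \kappa\, g(t_j).
\end{equation}
If $t_j \in T'$, then $z_j^k \to t_j$, which gives 2).

The curve $u(A_i)$ does not contain $\Gamma$ and meets it at the $\rho_i$ distinct images of its marked points. Hence $e_i \geq \rho_i$. Suppose first that these images all differ from $w_i$. Lemma \ref{lemmazero} with $c_k=0$ then gives $\rho_i$ distinct roots of $P_k$ tending to $w_i$. Under the hypothesis of 4), it gives one more. This proves 4), and 3) in this case.

Suppose finally that the $j$-th marked point lies on $A_i$ and that $t_j = w_i$. Apply Lemma \ref{lemmazero} with $c_k = h(x_j^k)$ to the other marked points of $A_i$. Together with $z_j^k$, we get $\rho_i$ distinct roots of $P_k - (c_k/\lambda_k) Q_k$ tending to $w_i$. Thus $P - \kappa g(t_j) Q$ has order at least $\rho_i$ at $w_i$. So has $Q$, and therefore so has $P$. $\square$

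\subsection{Rational interpolation of the logarithm}

The following lemma is a form of the orthogonality relation for multipoint Pad\'e approximants, compare \cite{GL}.

\begin{lemma}
\label{lemmapade}
Let $P_1$ and $Q_1$ be polynomials of degree at most $N$, with $Q_1$ real and non-zero. Let $T' \subset \C \setminus I$ be a conjugation invariant set of $N+2$ points. Assume that $P_1 = \kappa g Q_1$ on $T'$, with $(P_1,\kappa) \neq (0,0)$. Let $Z$ be a monic common factor of $P_1$ and $Q_1$ whose roots lie in $I$. Then $Q_1/Z$ changes sign at $\deg Z+1$ points of $I$ at least.
\end{lemma}

{\bf Proof:}

If $\kappa$ were zero, $P_1$ would have $N+2$ roots and would vanish too. So $\kappa \neq 0$. Set $\omega(t) = \prod_{t_j \in T'} (t-t_j)$. It is a real polynomial of constant sign on $I$. For every polynomial $R$ of degree at most $N$, partial fractions give
$$\frac{R(\xi)}{\omega(\xi)} = \sum_{t_j \in T'} \frac{R(t_j)}{\omega'(t_j)(\xi-t_j)} \qquad \text{and} \qquad \sum_{t_j \in T'} \frac{R(t_j)}{\omega'(t_j)} = 0.$$
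Let $S$ be a polynomial of degree at most $\deg Z$. Apply the second identity to $SP_1/Z$ and the first one to $SQ_1/Z$. We obtain
$$0 = \sum_{t_j \in T'} \frac{(SQ_1/Z)(t_j)}{\omega'(t_j)}\, g(t_j) = - \int_I S(\xi)\, \frac{Q_1}{Z}(\xi)\, \frac{d\xi}{\omega(\xi)}.$$
Suppose that $Q_1/Z$ changes sign at no more than $\deg Z$ interior points of $I$. Take for $S$ the monic polynomial with simple roots at these points. The integrand then has constant sign and is not identically zero, a contradiction. $\square$

\section{Optimality of the lower bounds}

\subsection{Curves on the two ruled surfaces}

We keep the notation of \S\ref{subsecconf}. We use Welschinger's theorem in the following form, see \cite[Theorem 2.1]{WInv}, and \cite{IKS} for an algebraic proof on del Pezzo surfaces. For real configurations $\underline{x}$ outside a proper algebraic subset, the irreducible rational curves of class $d$ through $\underline{x}$ are finite in number, nodal, and smooth at $\underline{x}$. The sum $\chi^d_r$ of the signs $(-1)^{m(C)}$ of the real ones depends only on $d$ and $r$. Such configurations are called generic.

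\begin{theo}
\label{theomain}
Let $d$ be a class with $a = d \cdot F \in \{2,3\}$ and let $r+2s = c_1(X)d-1$. There is $\delta>0$ such that, for every generic $\underline{x} \in \Omega_\delta$, all real rational curves of class $d$ through $\underline{x}$ have even mass. When $a=2$, they all have mass zero. Consequently $\chi^d_r \geq 0$ and
$$\min_{\underline{x} \text{ generic}} R_d(\underline{x}) = \chi^d_r.$$
\end{theo}

Irreducible curves with $d \cdot F \leq 1$ are fibres or sections, so they are smooth. Theorem \ref{theomain} therefore implies Theorem \ref{theo0}. We postpone its proof to \S\ref{subsecproof} and first give a consequence and some comments.

\begin{cor}
\label{corquartics}
The least number of real rational plane quartics through a generic real configuration of eleven points, $r$ of which are real, is as follows.
$$\begin{array}{c|cccccc}
r & 11 & 9 & 7 & 5 & 3 & 1 \\ \hline
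\text{minimum} & 240 & 144 & 80 & 40 & 16 & 0
\end{array}$$
\end{cor}

{\bf Proof:}

Since $r$ is odd, we can blow up one real point of the configuration. The strict transforms of the quartics have the same masses and meet $F$ three times. So Theorem \ref{theomain} applies. The values of $\chi^4_r$ are listed in \cite{ABL}. $\square$

\begin{rem}
\label{remlimit}
{\rm
1) The normalization of each curve in Theorem \ref{theomain} is the union of two conjugate holomorphic discs with boundary on the Lagrangian surface $\R X$. The interior of either disc meets $\R X$ exactly at the solitary nodes. So all these discs are positive for the sign rule of \cite{WOpen}.

2) The hypothesis $a \leq 3$ ensures that $\Gamma$ occurs only once in the limit curve. For $a \geq 4$ it can be multiply covered. The speed of approach $P/Q$ is then replaced by a multivalued function on $\Gamma$, to which Lemma \ref{lemmapade} does not apply. This already happens for plane quintics.
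}
\end{rem}

\subsection{Proof of Theorem \ref{theomain}}
\label{subsecproof}

Generic configurations are dense in the non-empty open set $\Omega_\delta$. So the last assertion of the theorem follows from the ones about masses. If those failed, there would be a sequence $u_k$ as in \S\ref{subseclimits} whose images are nodal and have positive mass if $a=2$, odd mass if $a=3$. We show that no such sequence exists.

Set $\pi_k = \pi \circ u_k$. The solitary nodes correspond to the pairs $\{z,\overline{z}\}$ of non-real points of the source such that $u_k(z)$ is real. For such a point, $\pi_k(z)$ is real as well. Note also that if $u(A_i)$ lies in a fibre, then $\pi \circ u$ is constant on $A_i$. In that case $\pi_k$ converges uniformly to $\pi|_\Gamma$ near $w_i$.

When $a=2$, this applies to every $A_i$, so $\pi_k$ converges uniformly to $\pi|_\Gamma$. For large $k$, every real fibre of $\pi_k$ thus consists of two real points, and the mass is zero.

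Assume from now on that $a=3$. Let $A_0$ be the tree which contains the component mapped onto the section $G$. The image of every other tree is a fibre.

\begin{prop}
\label{propodd}
1) The node $w_0$ lies in $I$, and $u_*[A_0] = [G]$.

2) The polynomial $P$ is not zero. Exactly $\rho_0$ roots of $P_k$ tend to $w_0$, and their images under $u_k$ tend to points of $T$.

3) The intersection multiplicity $\mu$ of $G$ and $\Gamma$ at $w_0$ is odd.
\end{prop}

{\bf Proof:}

By Proposition \ref{proporders}, both $P$ and $Q$ have order at least $\rho_i$ at each $w_i$. Divide them by $\prod_{w_i \neq \infty} (t-w_i)^{\rho_i}$, which is a real polynomial. Taking into account the order at $\infty$, we get polynomials $P_1$ and $Q_1$ of degree at most $N = \nu - \sum \rho_i$. They satisfy $P_1 = \kappa g Q_1$ on $T'$, and $T'$ has $N+2$ points by (\ref{eqn}).

For $w_i \in I$, let $f_i$ be the smaller of the orders of $P_1$ and $Q_1$ at $w_i$. Apply Lemma \ref{lemmapade} with $Z = \prod_{w_i \in I} (t-w_i)^{f_i}$. The polynomial $Q_1/Z$ has order $e_i - \rho_i - f_i$ at $w_i \in I$, and it has no other root in $I$. Hence
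\begin{equation}
\label{eqcount}
\# \{ i \mid w_i \in I \text{ and } e_i - \rho_i - f_i \text{ is odd} \} \; \geq \; 1 + \sum_{w_i \in I} f_i.
\end{equation}

Let $i \neq 0$ be such that $w_i \in I$. The fibre $u(A_i)$ meets $\Gamma$ at the distinct points $w_i$ and $\sigma(w_i)$. By (\ref{eqsigma}), neither belongs to $T$. So $\rho_i=0$ and $e_i \geq 2$, and part 4) of Proposition \ref{proporders} gives $f_i \geq 1$. Such an index contributes at least as much to the right side of (\ref{eqcount}) as to the left side. The inequality can therefore hold only if
$$w_0 \in I, \qquad f_0 = 0, \qquad e_0 - \rho_0 \text{ is odd}.$$

In particular $Q_1(w_0)=0$. Since $f_0=0$, we get $P_1(w_0) \neq 0$, that is, $\ord_{w_0} P = \rho_0$. So $P \neq 0$ and exactly $\rho_0$ roots of $P_k$ tend to $w_0$. They must be the roots which Lemma \ref{lemmazero} attaches to the marked points of $A_0$. This proves 2).

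By part 4) of Proposition \ref{proporders}, the curve $u(A_0)$ meets $\Gamma$ only in $T \cup \{w_0\}$. By (\ref{eqsigma}), every fibre meets $\Gamma$ outside $I \cup T$. So no component of $A_0$ covers a fibre, which completes 1). In particular, $G$ passes through $w_0$ and $e_0 = \Gamma \cdot G$.

Finally, let $p \in G \cap \Gamma$ be different from $w_0$. By the argument principle, the number of roots of $P_k$ which tend to $w_0$ and whose images tend to $p$ is the intersection multiplicity of $G$ and $\Gamma$ at $p$. By 2), these points $p$ account for all the roots tending to $w_0$. Hence $\rho_0 = e_0 - \mu$, and $\mu$ is odd. $\square$\\

It remains to compute the mass. The following is a real version of the smoothing of a tacnode studied by Caporaso and Harris \cite{CH}. We give a direct proof.

\begin{prop}
\label{propmass}
For large $k$, the image of $u_k$ has mass $0$ or $\mu-1$.
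\end{prop}

{\bf Proof:}

Choose a real coordinate $x$ on the base of the ruling such that $\pi(w_0)=0$. Then $(x,h)$ are real holomorphic coordinates on a conjugation invariant neighbourhood $V$ of $w_0$ in $X$. Let $\Delta = \{|x| \leq \eta\}$. Denote by $G_\Delta$ the part of $G$ over $\Delta$, and by $\Gamma_\Delta$ the sheet of $\Gamma$ over $\Delta$ which contains $w_0$. We take $\eta$ so small that:
\begin{itemize}
\item $\Delta$ contains no point of $\pi(T)$ and no critical value of $\pi|_\Gamma$;
\item $G_\Delta$ and $\Gamma_\Delta$ lie in $V$ and meet only at $w_0$;
\item $P$ and $Q$ have no root in $\Gamma_\Delta \setminus \{w_0\}$, and this set contains no $w_i$.
\end{itemize}

The maps $\pi_k$ converge to the stable map $\Gamma \cup G \to \C P^1$ whose source has a single node, at $w_0$. For large $k$, the preimage $\pi_k^{-1}(\Delta)$ thus has two components, both invariant under conjugation. One is a disc around $\sigma(w_0)$, mapped isomorphically onto $\Delta$. The other is an annulus $U_k$. It is a double cover of $\Delta$ with two simple critical values $\alpha_k$ and $\beta_k$, which tend to $0$.

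By part 1) of Proposition \ref{propodd}, the image $u_k(U_k)$ converges to $G_\Delta \cup \Gamma_\Delta$, so it lies in $V$. Moreover, {\it $h \circ u_k$ has no zero in $U_k$}. Indeed, such zeros would accumulate at a root of $P$ in $\Gamma_\Delta$, hence at $w_0$. By part 2) of Proposition \ref{propodd}, their images would tend to $T$, whereas $\pi(T)$ is disjoint from $\Delta$.

Consider a real point outside the interior of $\Delta$. Its fibre under $\pi_k$ contains two real points close to those of $\Gamma$, so its third point is real too. Hence every non-real $z$ with $\pi_k(z)$ real lies in $U_k$. If $\alpha_k$ and $\beta_k$ are not real, the number of real points of $U_k$ over $[-\eta,\eta]$ is constant and equal to two. The mass is then zero.

Assume now that $\alpha_k < \beta_k$ are real. Set $c_k = (\alpha_k+\beta_k)/2$ and $\tau_k = (\beta_k-\alpha_k)/4$. The double cover $U_k$ has a coordinate $v$ such that
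$$x = c_k + v + \tau_k^2/v.$$
The real structure is $v \mapsto \overline{v}$, because the fibres over $\pm\eta$ are real. The non-real points with real $x$ are thus the points $v = \tau_k e^{\pm i\theta}$ with $0<\theta<\pi$. So the mass is the number of $\theta \in (0,\pi)$ such that $H_k(\tau_k e^{i\theta})$ is real, where $H_k$ denotes $h \circ u_k$ as a function of $v$.

For large $k$, the annulus $U_k$ contains $\{2\tau_k^2/\eta \leq |v| \leq \eta/2\}$. Replacing $v$ by $\tau_k^2/v$ if necessary, we can assume that the outer circle converges to a circle of $G$ and the inner one to a circle of $\Gamma$. The function
$$\Lambda_k(v) = v H_k'(v)/H_k(v)$$
is holomorphic on this annulus, since $H_k$ has no zero.

Near the outer circle, $H_k$ converges to $h|_G$, written in the coordinate $x=v$. So $\Lambda_k$ is bounded there independently of $k$. Its constant Laurent coefficient is the winding number of $H_k$, which equals $\mu$. Near the inner circle, $H_k/\lambda_k$ converges to $P/Q$, written in the coordinate $x = \tau_k^2/v$. So $\Lambda_k$ is bounded there as well. Estimating the positive Laurent coefficients on the outer circle and the negative ones on the inner circle, we get
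$$\Lambda_k(v) = \mu + O(\tau_k) \qquad \text{uniformly on } |v| = \tau_k.$$

The derivative of $\arg H_k(\tau_k e^{i\theta})$ with respect to $\theta$ is the real part of $\Lambda_k$. It is therefore positive for large $k$. This argument increases by $2\pi\mu$ along the whole circle. Since $H_k(\overline{v}) = \overline{H_k(v)}$, it starts from a multiple of $\pi$ and increases by $\pi\mu$ on $[0,\pi]$. So it takes a value in $\pi\Z$ at exactly $\mu-1$ points of $(0,\pi)$. $\square$\\

Since $\mu$ is odd, the mass is even for large $k$. This contradiction proves Theorem \ref{theomain}. $\square$

\subsection{Plane curves with multiple points}

We now allow multiple points. Let $D \geq 2$, $m_0 \geq 0$ and $m_1, \dots, m_l \geq 1$ satisfy $\sum m_i = 3D-1$. We consider real configurations $\underline{p} = (p_0, \dots, p_l)$ in the plane such that $p_0$ is real and conjugate points have equal multiplicities. The permutation of the indices induced by conjugation is called the real type of $\underline{p}$.

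Let $Y$ be the blow-up of the plane at $\underline{p}$, with exceptional classes $E_i$, and let $L$ be the class of a line. A solution is an irreducible rational curve of $Y$ in the class $DL - \sum m_i E_i$. Its mass is computed in $Y$.

\begin{theo}
\label{theomult}
Assume that $m_0 \geq D-3$ and fix a real type. The signed count of real solutions is the same for all generic $\underline{p}$ of this type. There is a non-empty open set of such configurations for which all real solutions have even mass. The signed count is thus the least number of real solutions.
\end{theo}

{\bf Proof:}

Set $a = D-m_0$. It is the degree of the projection of a solution from $p_0$. If $a \leq 1$, the problem is linear. It has at most one solution, which is real and smooth in $Y$. Assume then that $a \in \{2,3\}$. We can also assume that $m_i \leq a$ for $i \geq 1$, since otherwise B\'ezout's theorem for the line $p_0p_i$ excludes all solutions.

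The quadratic transformation based at $p_0,p_i,p_j$ preserves $a$. It replaces the multiplicities $m_i,m_j$ by $a-m_j,a-m_i$. It is real when $p_i$ and $p_j$ are both real or are conjugate. Group the points $p_i$ with $i \geq 1$ and $m_i \geq 2$ into such pairs, and apply the corresponding transformations. Since $a \leq 3$, the new multiplicities at these points are $0$ or $1$.

If no point is left over, let $X$ be the new plane blown up at the centre of the pencil. Otherwise, one real point is left over, say $p_1$. Blow up $p_0$ and $p_1$ and contract the line which joins them. This gives the hyperboloid $X$, with a new real point of multiplicity $a-m_1 \leq 1$.

In both cases, $Y$ is isomorphic over $\R$ to the blow-up of $X$ at $l$ points. The class of the solutions becomes a class $d$ of $X$ with $d \cdot F = a$, minus the exceptional classes of a real subset $\underline{x}$ of these points. Since $c_1(Y)$ has degree one on the solutions, $\underline{x}$ has $c_1(X)d-1$ points. Blowing down to a point of multiplicity $0$ or $1$ does not change the singularities of a curve. For generic $\underline{p}$, the solutions thus correspond to the rational curves of class $d$ through $\underline{x}$, and this correspondence preserves reality and mass.

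These operations depend rationally on the points and are defined over $\R$. They can be reversed, starting from any general real configuration of $l$ points of $X$ of the resulting type. So generic configurations correspond to generic ones, and a non-empty open set of real configurations $\underline{x}$ comes from a non-empty open set of real configurations $\underline{p}$. The signed count is therefore $\chi^d_r$, where $r$ is the number of real points of $\underline{x}$, and Theorem \ref{theomain} gives the result. $\square$

\end{document}
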